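\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Frac}{Frac}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$\quad\emph{#1}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
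\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Loop realization of graded simple modules]{Grading groups for which every graded simple module is a loop module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FF$ be any field and $G$ an abelian group. It is shown that every $G$-graded simple module over every $G$-graded $\FF$-algebra is a loop module of a simple module if and only if $G$ has a free abelian subgroup whose quotient embeds in the direct sum of the groups $\ZZ/p\ZZ$, one for each prime $p$. No assumption is made on dimensions or centralizers. For an arbitrary abelian group, every graded simple module becomes a loop module of a central simple module after enlarging the scalars and twisting by a cocycle.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Let $\cR$ be a unital associative algebra over a field $\FF$, graded by an abelian group $G$. Let $H$ be a subgroup of $G$ and $\pi:G\to G/H$, $g\mapsto\bar g$, the quotient map. A $G/H$-graded left $\cR$-module $\cV$ gives rise to the $G$-graded \emph{loop module}
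\[
L_\pi(\cV)=\bigoplus_{g\in G}\cV_{\bar g}\otimes g\subseteq\cV\otimes_\FF\FF G,\qquad r(v\otimes g)=rv\otimes g'g\quad(r\in\cR_{g'}).
\]
This construction is used to express graded simple modules through modules that are simple in the ungraded sense. Its model is the theory of loop algebras of Allison, Berman, Faulkner and Pianzola \cite{ABFP}. A related approach is that of thin coverings, due to Billig and Lau \cite{BL}.

Mazorchuk and Zhao \cite{MZ}, working with Lie algebras, proved that a graded simple module is a loop module of a simple module when $\FF$ is algebraically closed and the dimension is less than $|\FF|$. Elduque and Kochetov \cite[Theorems 4.7 and 4.14]{EK17} obtained this conclusion for every graded simple module $\cW$ whose centralizer has a maximal graded subfield isomorphic to a group algebra $\FF H$. They also determined the central simple modules that give rise to $\cW$ together with this subfield. Their hypothesis holds when $\FF$ is algebraically closed and $\dim\cW<|\FF|$, but it excludes every module with a non-scalar endomorphism of degree $e$. For graded simple algebras, Elduque \cite{Eld} later removed the analogous splitting hypothesis by allowing cocycle twists.

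\medskip

The purpose of this paper is to decide when the conclusion holds with no hypothesis on the module. The answer turns out to be independent of the field (Theorem \ref{th:main}):
\begin{quote}
\emph{All $G$-graded simple modules over all $G$-graded $\FF$-algebras are loop modules of simple modules if and only if $G$ has a free abelian subgroup $N$ such that $G/N$ is a torsion group with no subgroup of order $p^2$, for any prime $p$.}
\end{quote}
Thus, for $G=\ZZ^n$, all the restrictions in the existence theorems above can be dropped, although the simple module need no longer be central. For $G=\ZZ_4$, $\ZZ_2\times\ZZ_2$, $\ZZ[\frac12]$ or $\prod_{n\ge1}\ZZ$, there are counterexamples over every field. (Here $\ZZ_m=\ZZ/m\ZZ$.) It also follows that the bound $\dim\cW<|\FF|$ is sharp.

The abstract and introduction of \cite{MZ} state the conclusion in one more case, namely, when $G$ is finite and $\FF$ contains a primitive root of unity of order $|G|$. Example \ref{ex:biquaternion} shows that, for modules, this statement needs an additional hypothesis. By Corollary \ref{co:fg}, it is valid for all such fields exactly when $|G|$ is squarefree, and then the root of unity is not needed.

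\medskip

In Section \ref{se:splittings}, the problem is translated into one about certain subgroups of a graded division algebra, called splittings. Section \ref{se:existence} proves that the condition on $G$ is sufficient (Theorem \ref{th:sufficient}). It also contains a substitute for the loop realization that is valid for every abelian group (Theorem \ref{th:twist}), based on the idea of \cite{Eld}.

Necessity requires two constructions. In Section \ref{se:marked}, an iteration of generic field extensions shows that $G$ must be an extension of a free abelian group by a subgroup of $\QQ/\ZZ$. In Section \ref{se:finite_rank}, towers of noncommutative division algebras exclude the remaining groups of finite rank. These results are combined in Section \ref{se:main}.

\section{Loop modules and splittings}\label{se:splittings}

The ground field $\FF$ is arbitrary, and algebras are unital and associative. Grading groups are abelian and multiplicative, with neutral element $e$. Modules are left modules, and their endomorphisms act on the right. The word \emph{simple}, used alone, refers to the ungraded structure. A \emph{graded division algebra} is a graded algebra whose nonzero homogeneous elements are invertible; a commutative one is a \emph{graded field}.

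Let $\cW$ be a $G$-graded simple $\cR$-module and $\cD=C(\cW)=\End_\cR(\cW)$ its centralizer. We need two standard facts (see \cite[Proposition 2.1]{EK17} and \cite[\S2.1]{EK13}). First, $\cD$ is a $G$-graded division algebra, and $\cW$ has a homogeneous basis over $\cD$. Second, \emph{graded density} holds: finitely many $\cD$-independent homogeneous elements of $\cW$ can be sent to arbitrarily prescribed elements of $\cW$ by a single element of $\cR$.

The following lemma is part of Dade's graded Clifford theory \cite{Dade}.

\begin{lemma}\label{le:lattice}
The map $\cI\mapsto\cW\cI$ is an isomorphism from the lattice of left ideals of $\cD$ onto the lattice of (ungraded) submodules of $\cW$.
\end{lemma}

\begin{proof}
If $\{w_i\}$ is a homogeneous $\cD$-basis, then $\cW\cI=\bigoplus_iw_i\cI$, so the map preserves and reflects inclusions. Given a submodule $\cU$, consider the left ideal $\cI=\{d\in\cD:\cW d\subseteq\cU\}$. If $\sum_iw_id_i\in\cU$, graded density gives $\cW d_i\subseteq\cU$ for all $i$. Hence $\cU=\cW\cI$.
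\end{proof}

\begin{df}
For a $G$-graded division algebra $\cD$, let $\Gamma(\cD)$ be the group of its nonzero homogeneous elements. A \emph{splitting} of $\cD$ \emph{over} $H\le G$ is a subgroup $A\le\Gamma(\cD)$ that the degree map sends isomorphically onto $H$. We denote by $\cD^A$ the centralizer of $A$ in $\cD$, and put
\[
\cI_A=\sum_{a\in A}\cD(a-1),\qquad \Delta_A=\cD^A\Big/\sum_{a\in A}\cD^A(a-1).
\]
\end{df}

For $\cW$ and $\cD$ as above, put $\cV_A=\cW/\cW\cI_A$, which is a $G/H$-graded module. Since $\bigoplus_{h\in H}\cW_{gh}\simeq\cW_g\otimes_\FF\FF A$,
\begin{equation}\label{eq:bijection}
\text{the quotient map }\cW_g\longrightarrow(\cV_A)_{\bar g}\text{ is bijective for all }g\in G.
\end{equation}
The same holds for $\cD_g\to(\cD/\cI_A)_{\bar g}$ and $(\cD^A)_g\to(\Delta_A)_{\bar g}$. As $A$ is central in $\cD^A$, we see that $\Delta_A$ is a $G/H$-graded division algebra with support $\supp(\cD^A)/H$.

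Parts (i) and (ii) of the next result are variants of \cite[Propositions 3.4 and 3.11]{EK17}.

\begin{proposition}\label{pr:criterion}
Let $\cW$ be a $G$-graded simple module and $\cD=C(\cW)$.
\begin{enumerate}
\item Up to graded isomorphism, the $G/H$-graded modules $\cV$ with $L_\pi(\cV)\simeq\cW$ are the modules $\cV_A$, where $A$ is a splitting of $\cD$ over $H$.
\item Each $\cV_A$ is graded simple, and $C(\cV_A)\simeq\Delta_A$.
\item $\cV_A$ is simple $\iff$ the $\cD$-module $\cD/\cI_A$ is simple $\iff$ $\Delta_A$ is a division algebra.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:bijection}, the map $w\mapsto(w+\cW\cI_A)\otimes g$, $w\in\cW_g$, is an isomorphism $\cW\to L_\pi(\cV_A)$. It turns the element of $A$ of degree $h$ into $\delta_h:v\otimes g\mapsto v\otimes gh$. Conversely, if $\cW=L_\pi(\cV)$, then the maps $\delta_h$ form a splitting $A$, and $v\otimes g\mapsto v$ induces an isomorphism $\cV_A\to\cV$. This proves (i).

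A proper nonzero graded submodule of $\cV_A$ would yield one of $L_\pi(\cV_A)$, so $\cV_A$ is graded simple. The action of $\cD^A$ on $\cW$ induces a graded homomorphism $\Delta_A\to C(\cV_A)$, which is injective because $\Delta_A$ is a graded division algebra. Any $\varphi\in C(\cV_A)_{\bar g}$ is induced by the endomorphism $v\otimes k\mapsto v\varphi\otimes kg$, which commutes with all $\delta_h$. This proves (ii).

For (iii), apply Lemma \ref{le:lattice} to $\cW$ and to $\cV_A$.
\end{proof}

\begin{df}
A splitting is \emph{simple} if it satisfies the conditions in Proposition \ref{pr:criterion}(iii). The group $G$ has \emph{property} (L) if every $G$-graded division algebra over $\FF$ has a simple splitting.
\end{df}

Every graded division algebra is the centralizer of its regular module, which is graded simple. Therefore, \emph{$G$ has property \textup{(L)} if and only if all $G$-graded simple modules are loop modules of simple modules}. Property (L) passes to subgroups, since the support of a grading is not required to be all of $G$.

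\begin{example}\label{ex:biquaternion}
Assume $\operatorname{char}\FF\ne2$. Let $k=\FF(a,b,x)$ be a rational function field and $y=x+a-b$. Let $\cD$ be the tensor product of two quaternion algebras over $k$, with standard generators $u_1,v_1$ and $u_2,v_2$, where
\[
u_1^2=a,\quad v_1^2=x,\quad u_2^2=b,\quad v_2^2=y.
\]
Grade $\cD$ by $\ZZ_2\times\ZZ_2$, taking $\cD_e=\FF(u_1,u_2,x)$ and giving $v_1,v_2$ independent degrees. This is a graded division algebra.

If $v\in\{v_1,v_2,v_1v_2\}$ and $c\in\cD_e^\times$, then $(cv)^2=c\,(vcv^{-1})\,v^2$ has odd order at one of the primes $x,y$ of $\FF[u_1,u_2,x]$. So $(cv)^2\ne1$, and the only splitting is the trivial one. It is not simple, because the distinct commuting elements $u_1+v_1$ and $\pm(u_2+v_2)$ have the same square, so that $\cD$ has zero divisors. Hence the regular module of $\cD$ is not a loop module of a simple module. Over the ground field $k$, which may contain all roots of unity, it has dimension $16$.
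\end{example}

\section{Existence of simple splittings}\label{se:existence}

\begin{df}
An abelian group is \emph{squarefree} if it is torsion and has no subgroup of order $p^2$, for any prime $p$; equivalently, if it embeds in $\bigoplus_p\ZZ_p$. An abelian group $G$ is \emph{free-by-squarefree} if $G/N$ is squarefree for some free abelian subgroup $N$ (possibly trivial).
\end{df}

\begin{lemma}\label{le:prime}
Let $\Delta$ be a graded division algebra whose support has prime order $p$. If $\Delta$ is not a division algebra, then there is a homogeneous element $\zeta\notin\Delta_e$ with $\zeta^p=1$.
\end{lemma}

\begin{proof}
Write $K=\Delta_e$. Suppose first that $\Delta$ is simple. Being artinian, it is a direct sum of $\ell>1$ copies of a simple module $S$, and $\ell\dim_KS=p$ forces $\dim_KS=1$. Take $0\ne s\in S$ and a homogeneous $x\notin K$. Then $xs=cs$ for some $c\in K^\times$, and $\zeta=c^{-1}x$ fixes $s$. So does $\zeta^p\in K$, whence $\zeta^p=1$.

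Otherwise, in a proper nonzero ideal, choose $u\ne0$ with as few nonzero homogeneous components as possible. We may assume that $u_e=1$. By minimality, $\gamma u\gamma^{-1}=u$ for all $\gamma\in\Gamma(\Delta)$. Since $u\ne1$, one of its components is a central homogeneous element $x\notin K$. Thus $\Delta\simeq K\otimes_ZZ[X]/(X^p-x^p)$, where $Z$ is the center of $K$. As $\Delta$ is not simple, $X^p-x^p$ is reducible over $Z$. A reducible binomial of prime degree has a root $z\in Z$, and we take $\zeta=xz^{-1}$.
\end{proof}

\begin{lemma}\label{le:free}
Let $\cD$ be a $G$-graded division algebra and $N$ a free abelian subgroup of $G$. There is a splitting $A'$ such that $N\cap\supp(\cD^{A'})=\deg(A')$.
\end{lemma}

\begin{proof}
Well-order a basis $\{n_\alpha:\alpha<\lambda\}$ of $N$ and put $N_\alpha=\langle n_\beta:\beta<\alpha\rangle$. We define an ascending chain of splittings $A_\alpha$ with $\deg(A_\alpha)\subseteq N_\alpha$, starting with $A_0=1$ and taking unions at limit ordinals. Given $A_\alpha$, consider the group $C_\alpha$ of elements of $\Gamma(\cD)$ that commute with $A_\alpha$ and have degree in $N_{\alpha+1}$. If its image in $N_{\alpha+1}/N_\alpha\simeq\ZZ$ is trivial, let $A_{\alpha+1}=A_\alpha$. Otherwise, let $A_{\alpha+1}=A_\alpha\times\langle a_\alpha\rangle$, where $a_\alpha\in C_\alpha$ maps to a generator of this image. Put $A'=A_\lambda$.

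Let $c\in\Gamma(\cD)$ commute with $A'$ and have degree in $N$. Let $\beta$ be the least ordinal such that $cA'$ contains an element $c'$ with degree in $N_\beta$. Then $\beta$ is not a limit ordinal. If $\beta=\alpha+1$, then $c'\in C_\alpha$, and multiplying $c'$ by a power of $a_\alpha$ brings its degree into $N_\alpha$, a contradiction. So $\beta=0$, that is, $\deg c\in\deg(A')$.
\end{proof}

\begin{theorem}\label{th:sufficient}
Every free-by-squarefree group has property \textup{(L)}.
\end{theorem}

\begin{proof}
Let $N\le G$ be free with $G/N$ squarefree, and let $\cD$ be a $G$-graded division algebra. By Zorn's Lemma, the splitting $A'$ of Lemma \ref{le:free} lies in a maximal splitting $A$, say over $H$. Put $T=\supp(\cD^A)$ and $\Delta=\Delta_A$. Since $T\cap N\subseteq H$, the support $T/H$ of $\Delta$ is a subquotient of $G/N$, hence squarefree. For a subgroup $B\le T/H$, write $\Delta_B=\bigoplus_{b\in B}\Delta_b$.

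Suppose that $B$ has prime order $p$ and $\Delta_B$ is not a division algebra. Lift the element $\zeta$ of Lemma \ref{le:prime} to a homogeneous $d\in\cD^A$. Then $d^p$ has degree in $H$ and image $1$ in $\Delta$, so $d^p\in A$ by \eqref{eq:bijection}. As $\deg d$ has order $p$ modulo $H$, the group $\langle A,d\rangle$ is a larger splitting. This contradiction shows that $\Delta_B$ is a division algebra.

Now let $B$ be any finite subgroup of $T/H$. A nonzero left ideal of $\Delta_B$ is a vector space over $\Delta_{B'}$ for every subgroup $B'\le B$ of prime order. Its dimension over $\Delta_{\bar e}$ is therefore divisible by every prime divisor of $|B|$, hence by $|B|$. So the ideal is all of $\Delta_B$. Thus $\Delta$ is a union of division algebras, and $A$ is simple.
\end{proof}

For other groups, one can still obtain a simple module by modifying the algebra. Let $\LL$ be a field and $\tau:G\times G\to\LL^\times$ a normalized symmetric $2$-cocycle. For a $G$-graded $\LL$-algebra or module, the superscript $\tau$ indicates that products of elements of degrees $g$ and $h$ are multiplied by $\tau(g,h)$. This operation is undone by $\tau^{-1}$ and preserves graded simplicity. The cocycle identity gives $C(\cW^\tau)\simeq C(\cW)^\tau$ for graded simple $\cW$. The following is a module version of \cite[Theorem 5.2(1)]{Eld}.

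\begin{theorem}\label{th:twist}
Let $G$ be any abelian group and $\cW$ a $G$-graded simple $\cR$-module. Let $\cF$ be any maximal graded subfield of $C(\cW)$, and put $\LL=\cF_e$ and $H=\supp(\cF)$. Regard $\cW$ as a module over $\cR_\LL=\cR\otimes_\FF\LL$. Then there are a symmetric $2$-cocycle $\tau:G\times G\to\LL^\times$ and a $G/H$-graded $(\cR_\LL)^\tau$-module $\cV$ such that $\cV$ is simple, $C(\cV)=\LL$, and $\cW^\tau\simeq L_\pi(\cV)$.
\end{theorem}

\begin{proof}
By maximality, $\cF$ is its own centralizer in $C(\cW)$. The centralizer $\cD$ of $\cW$ over $\cR_\LL$ consists of the elements of $C(\cW)$ commuting with $\LL$. Choose $0\ne c_h\in\cF_h$, with $c_e=1$, so that $c_hc_k=\sigma(h,k)c_{hk}$ for a symmetric $2$-cocycle $\sigma$ on $H$. Since $\mathrm{Ext}(G,\LL^\times)\to\mathrm{Ext}(H,\LL^\times)$ is surjective, $\sigma^{-1}$ extends to a symmetric $2$-cocycle $\tau$ on $G$ \cite[Proposition 2.1]{Eld}. The elements $c_h$ form a splitting $A$ of $\cD^\tau$. By the symmetry of $\tau$, the centralizer of $A$ is $\cF^\tau$, so $\Delta_A=\LL$. Apply Proposition \ref{pr:criterion}.
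\end{proof}

\section{Marked algebras}\label{se:marked}

\emph{In this section, $\varpi:P\to G$ is a fixed surjective homomorphism from a free abelian group $P$, written additively. We put $\Lambda=\ker\varpi$ and $\Lambda_\QQ=\Lambda\otimes\QQ$.}

\begin{df}
A \emph{marked algebra} is a pair $(\cD,\nu)$, where $\cD$ is a graded division algebra with support $G$, $\cD_e$ is an infinite field, and $\nu:\Gamma(\cD)\to P$ is a homomorphism with $\varpi\nu=\deg$. An \emph{extension} of $(\cD,\nu)$ is a marked algebra $(\cD',\nu')$ such that $\cD$ is a graded subalgebra of $\cD'$ and $\nu'$ extends $\nu$.
\end{df}

Marked algebras exist. Take an infinite field $k\supseteq\FF$, grade the group algebra $k[P]$ by means of $\varpi$, and invert the nonzero elements of $k[\Lambda]$. Let $\nu$ be the leading exponent with respect to a total ordering of the group $P$.

If $A$ is a splitting of a marked algebra over $H$, then $\nu$ is injective on $A$, so \emph{$H$ is free}. If $A$ is not simple, it is not simple in any extension $\cD'$, because the module $\cD/\cI_A$ is then replaced by $\cD'_e\otimes_{\cD_e}\cD/\cI_A$.

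We will make this module reducible by adjoining a generic point of a product of Grassmannians, as in the theory of generic partial splitting fields \cite{Bla}. The point is that the marking can be extended as well.

\begin{proposition}\label{pr:generic}
Let $A$ be a splitting over $H$ of a marked algebra $(\cD,\nu)$. If $G/H$ has a subgroup $H_1/H$ isomorphic to $\ZZ$ or to $\ZZ_p\times\ZZ_p$, $p$ prime, then $A$ is not simple in some extension of $(\cD,\nu)$.
\end{proposition}

\begin{proof}
Put $r=1$ in the first case and $r=p$ in the second, so $r<|H_1/H|$. Write $K=\cD_e$ and $\Gamma=\Gamma(\cD)$. Note that $\nu(K^\times)\subseteq\Lambda$ and that $\nu$ vanishes on commutators.

\step{There is a homomorphism $\mu:\Gamma\to\Lambda_\QQ$ such that}
\begin{equation}\label{eq:mu}
\mu|_{K^\times}=\nu|_{K^\times},\qquad\mu(A)=0,\qquad r\mu(\gamma)\in\Lambda\ \text{ if }\deg\gamma\in H_1.
\end{equation}
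Indeed, $P_0=\varpi^{-1}(H)$ equals $\Lambda\oplus\nu(A)$. Let $P_1=\varpi^{-1}(H_1)$. In the first case $P_0$ is a direct summand of $P_1$, and in the second $pP_1\subseteq P_0$. So the projection $P_0\to\Lambda$ extends to a homomorphism $P_1\to\frac1r\Lambda$. Extend it to $P\to\Lambda_\QQ$ by divisibility, and compose with $\nu$.

\step{The field $K'$.}
By \eqref{eq:bijection}, $\cM=\cD/\cI_A$ has a $K$-basis $\{m_{\bar g}:\bar g\in G/H\}$, where $m_{\bar g}$ is the class of some $\gamma_g\in\Gamma$ of degree $g$. For a coset $j\in G/H_1$, let $\cM_j$ be the span of the $m_{\bar g}$ with $g\in j$.

Let $S$ be the symmetric algebra over $K$ of the direct sum of $r$ copies of $\cM$, and denote by $m^{(i)}$ the $i$th copy of $m\in\cM$. Thus $S$ is a polynomial ring in the variables $m_{\bar g}^{(i)}$. Those with $g\in j$ will be called the $j$th \emph{block}. The group $\Gamma$ acts on $S$ by ring automorphisms:
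\[
\gamma\cdot c=\gamma c\gamma^{-1}\quad(c\in K),\qquad\gamma\cdot m^{(i)}=(\gamma m)^{(i)}.
\]
An element $c\in K^\times$ multiplies a form of degree $d$ by $c^d$. For $a\in A$ we have $am_{\bar g}=(a\gamma_ga^{-1}\gamma_g^{-1})m_{\bar g}$, so
\begin{equation}\label{eq:terms}
a\text{ multiplies each term of a polynomial by an element of }K^\times\cap\ker\nu.
\end{equation}
For $v_1,\dots,v_r\in\cM_j$, consider the \emph{minor} $[v_1,\dots,v_r]=\det\bigl(v_s^{(i)}\bigr)\in S$. Let $K'\subseteq\Frac S$ be the field generated over $K$ by the quotients of two nonzero minors belonging to the same block. It is stable under $\Gamma$, and $K^\times$ acts trivially on it. Hence $\cD'=K'\otimes_K\cD$, with the product
\[
(c\otimes\gamma)(c'\otimes\gamma')=c\,(\gamma\cdot c')\otimes\gamma\gamma'\qquad(c,c'\in K',\ \gamma,\gamma'\in\Gamma),
\]
is a graded division algebra containing $\cD$, with $\cD'_e=K'$.

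\step{The splitting $A$ is not simple in $\cD'$.}
The $\cD'$-module in question is $K'\otimes_K\cM$. The map
\[
K'\otimes_K\cM\longrightarrow(\Frac S)^r,\qquad c\otimes m\mapsto(cm^{(1)},\dots,cm^{(r)}),
\]
is nonzero, $K'$-linear and $\Gamma$-equivariant, so its kernel is a proper submodule. Take linearly independent $v_0,\dots,v_r$ in some $\cM_j$. By Cramer's rule, the kernel contains the nonzero element
\[
\sum_{s=0}^r(-1)^s\frac{[v_0,\dots,\widehat{v_s},\dots,v_r]}{[v_1,\dots,v_r]}\otimes v_s.
\]

\step{Factorization in $K'$.}
Call a polynomial $f$ \emph{balanced} if, for every $j$, it is homogeneous in the $j$th block of a degree $d_j(f)$ divisible by $r$. Let $\Omega$ be the subgroup of $(\Frac S)^\times$ generated by $K^\times$ and the irreducible balanced polynomials. It is stable under $\Gamma$. The $d_j$ extend to homomorphisms $\Omega\to r\ZZ$, and we put $d=\sum_jd_j$. We claim that $K'^\times\subseteq\Omega$ and that all $d_j$ vanish on $K'^\times$.

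An element of $K'^\times$ has the form $f_1/f_2$, where $f_1,f_2$ are polynomials in the minors that are homogeneous of the same degree in each block. Their irreducible factors are homogeneous in each block. The group $SL_r(K)$, acting on the upper indices of the $j$th block, fixes all minors, so it permutes these factors up to scalars. Since $K$ is infinite, this group is perfect and has no proper subgroup of finite index. Therefore it fixes each factor. Invariance under the diagonal matrices shows that each monomial of a factor has the same degree in each of the $r$ copies of $\cM_j$. So the factors are balanced, and the claim follows.

\step{If $f$ is irreducible and balanced, $\gamma\in\Gamma$, and $\gamma\cdot f=uf$ with $u\in K^\times$, then $\nu(u)=d(f)\mu(\gamma)$.}
Indeed, $\deg\gamma$ permutes the finite nonempty set of indices $\bar g$ that occur in $f$. Hence it has finite order $n$ modulo $H$, and $\gamma^n=ca$ with $c\in K^\times$ and $a\in A$. We have $\gamma^n\cdot f=u'f$, where $u'$ is a product of $n$ conjugates of $u$. Comparing one term on both sides and using \eqref{eq:terms} and \eqref{eq:mu}, we obtain
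\[
n\nu(u)=\nu(u')=d(f)\nu(c)=n\,d(f)\mu(\gamma).
\]
It remains to cancel $n$ in $\Lambda_\QQ$.

\step{Extension of $\nu$.}
For each $j$, pick $\delta_j\in\Gamma$ with degree in $j$, and define a homomorphism $\theta:\Omega\to\Lambda_\QQ/\Lambda$ by
\[
\theta(f)=\sum_jd_j(f)\mu(\delta_j)+\Lambda.
\]
By \eqref{eq:mu}, it does not depend on the choice of the $\delta_j$. Consequently, $\theta(\gamma\cdot f)=\theta(f)+d(f)\mu(\gamma)$.

Choose a representative $f$ in each $\Gamma$-orbit of irreducible balanced polynomials modulo scalars, and a lift $\lambda_f\in\Lambda_\QQ$ of $\theta(f)$. Set
\[
\tilde\nu\bigl(c\,(\gamma\cdot f)\bigr)=\nu(c)+\lambda_f+d(f)\mu(\gamma)\qquad(c\in K^\times,\ \gamma\in\Gamma).
\]
This is well defined by the previous step. By unique factorization, it extends to a homomorphism $\tilde\nu:\Omega\to\Lambda_\QQ$ that agrees with $\nu$ on $K^\times$. Checking on generators, we see that
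\[
\tilde\nu(\gamma\cdot f)=\tilde\nu(f)+d(f)\mu(\gamma)\quad\text{and}\quad\tilde\nu(f)+\Lambda=\theta(f)\qquad\text{for all }f\in\Omega.
\]
Since $d$ and $\theta$ vanish on $K'^\times$, the restriction of $\tilde\nu$ to $K'^\times$ is $\Gamma$-invariant and takes values in $\Lambda$. Therefore $\nu'(c\otimes\gamma)=\tilde\nu(c)+\nu(\gamma)$ defines the required marking of $\cD'$.
\end{proof}

\begin{theorem}\label{th:first}
If $G$ has property \textup{(L)}, then it has a free abelian subgroup $H$ such that $G/H$ embeds in $\QQ/\ZZ$.
\end{theorem}

\begin{proof}
The union of a chain of extensions of marked algebras is a marked algebra. So, by transfinite use of Proposition \ref{pr:generic}, any marked algebra has an extension in which none of its splittings covered by that proposition is simple. Repeat this operation $\kappa$ times, where $\kappa>|G|$ is an infinite regular cardinal, and let $\cD$ be the union.

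By hypothesis, $\cD$ has a simple splitting $A$, say over $H$, and $H$ is free because $\cD$ is marked. Since $|A|<\kappa$, the group $A$ is contained in a member of the chain. By construction, $G/H$ then contains neither $\ZZ$ nor any $\ZZ_p\times\ZZ_p$, so it embeds in $\QQ/\ZZ$.
\end{proof}

\section{Groups of finite rank}\label{se:finite_rank}

The next construction alternates between two kinds of steps. One prevents splittings from growing, and the other creates zero divisors. The second relies on a generic solution of norm equations.

\begin{lemma}\label{le:norm}
Let $Z$ be a field and $p$ a prime. There are a purely transcendental extension $Y/Z$, with $|Y|=\max(|Z|,\aleph_0)$, and a $Z$-automorphism $\sigma$ of $Y$ with $\sigma^p=1$, which have the following property. For any finite field extension $E/Z$ and any $c\in E^\times$, there is $\eta\in Y\otimes_ZE$ such that
\[
c=\eta\,\sigma(\eta)\cdots\sigma^{p-1}(\eta),
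\]
where $\sigma$ acts trivially on $E$.
\end{lemma}

\begin{proof}
First consider a single pair $(E,c)$, and let $b_1,\dots,b_d$ be a $Z$-basis of $E$. Let $Y_0$ be the rational function field over $Z$ in variables $y_{jk}$, $1\le j\le p-1$, $1\le k\le d$. In the field $Y_0\otimes_ZE$, put $\eta_j=\sum_ky_{jk}\otimes b_k$ for $j<p$, and define $y_{pk}\in Y_0$ by
\[
\eta_p=c(\eta_1\cdots\eta_{p-1})^{-1}=\sum_ky_{pk}\otimes b_k.
\]
Since $\eta_1=c(\eta_2\cdots\eta_p)^{-1}$, the $(p-1)d$ elements $y_{jk}$ with $2\le j\le p$ also generate $Y_0$, so they are algebraically independent. Hence $y_{jk}\mapsto y_{j+1,k}$, for $j<p$, defines an automorphism $\sigma$. It permutes $\eta_1,\dots,\eta_p$ cyclically, so $\sigma^p=1$ and $\eta=\eta_1$ is a solution.

To obtain $Y$, do this simultaneously, with disjoint sets of variables, for all pairs $(E,c)$ with $E$ in a fixed algebraic closure of $Z$.
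\end{proof}

\begin{theorem}\label{th:second}
Let $T_0$ be a finitely generated subgroup of an abelian group $T$. Then $T$ does not have property \textup{(L)} in any of the following cases:
\begin{enumerate}
\item $T_0$ is trivial and $T\simeq\ZZ_{p^2}$, for a prime $p$;
\item $T/T_0$ is the Pr\"ufer group $\ZZ_{p^\infty}$, for a prime $p$;
\item $T/T_0\simeq\bigoplus_{p\in\Pi}\ZZ_{p^2}$, for an infinite set $\Pi$ of primes.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $T$ as the union of a chain $T_0\subset T_1\subset\cdots$ in which each $T_{n+1}/T_n$ has prime order $p_n$. In case (i), the chain ends at $T_2$. In case (iii), choose it so that $T_{2m}/T_0$ is the sum of the first $m$ primary components. Pick $g_n\in T_{n+1}\setminus T_n$.

\step{The algebra $\cD$.}
We define fields $Z_n$, finite-dimensional division $Z_n$-algebras $K_n$, and graded fields $\cF_n$ with support $T_n$ and $(\cF_n)_e=Z_n$. Start with $Z_0=K_0=\FF$ and $\cF_0=\FF T_0$.

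For even $n$, let $t_n$ be an indeterminate, and put $Z_{n+1}=Z_n(t_n)$ and $K_{n+1}=K_n\otimes_{Z_n}Z_{n+1}$.

For odd $n$, take $(Y,\sigma)$ as in Lemma \ref{le:norm} for $Z_n$ and $p_n$. Then $K_n\otimes_{Z_n}Y$ is a division algebra. Form the skew polynomial ring $(K_n\otimes_{Z_n}Y)[X;\sigma]$, in which $X$ commutes with $K_n$ and $Xy=\sigma(y)X$ for $y\in Y$. Put $t_n=X^{p_n}$. This ring is a domain, and it is a finite module over its central subring $Y^\sigma[t_n]$. Let $Z_{n+1}=Y^\sigma(t_n)$, and obtain $K_{n+1}$ by inverting the nonzero elements of $Y^\sigma[t_n]$.

In both cases, choose $0\ne c_n\in\cF_n$ of degree $g_n^{p_n}$ and put
\[
\cF_{n+1}=(Z_{n+1}\otimes_{Z_n}\cF_n)[x_n]\big/(x_n^{p_n}-t_nc_n),\qquad\deg x_n=g_n.
\]
The graded division algebras $\cD_n=K_n\otimes_{Z_n}\cF_n$ form an ascending chain. Let $\cD$ be its union and $K=\cD_e=\bigcup_nK_n$. Every $\cF_n$ is central in $\cD$.

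\step{If a nonzero polynomial over $Z_n$ has a root in $K$, then it has a root in $K_n$.}
Suppose that it has a root in a ring of (possibly skew) Laurent series over a division ring, in which its coefficients are central constants. The root has nonnegative order, and its constant term is again a root. This observation lets us descend from $K_{m+1}$ to $K_m$, for any $m\ge n$: remove $t_m$ if $m$ is even, and otherwise remove $X$ and then the finitely many indeterminates of $Y$ that are involved.

\smallskip

Assume now that $A$ is a simple splitting of $\cD$ over $H$, so $\Delta=\Delta_A$ is a division algebra. A bar will denote the image in $\Delta$ of an element of $\cD^A$.

\step{The group $T/H$ is torsion.}
Since the $\cF_n$ are central, $\Delta$ has support $T/H$. If a nonzero homogeneous $z\in\Delta$ had degree of infinite order, then $1-z$ would not be invertible.

\step{The group $A$ is contained in $\cD_n$ for some odd $n$.}
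The subgroup $A_0=\{a\in A:\deg a\in T_0\}$ is finitely generated, so it lies in some $\cD_{n_0}$. In case (i) we take $n_0=0$. We claim that
\begin{equation}\label{eq:block}
H\cap T_{n+1}\subseteq T_n\qquad\text{for all even }n\ge n_0.
\end{equation}
Otherwise, $A$ contains an element $a$ with degree in $g_nT_n$. Write $a=yx_nc$, with $y\in K^\times$ and $c\in\cF_n$ homogeneous, and let $p=p_n$. Since $T/T_0$ is torsion, there is $m\ge1$ such that
\[
a^{pm}=y^{pm}t_n^m(c_nc^p)^m
\]
lies in $A_0\subseteq\cD_n$. Then $t_n^my^{pm}\in K_n$. Let $f$ be the minimal polynomial of this element over $Z_n$. The polynomial $f(t_n^mU^{pm})\in Z_{n+1}[U]$ has the root $y$, so it has a root $y'$ in $K_{n+1}\subseteq K_n((t_n))$. Now $t_n^my'^{\,pm}$ is nonzero and algebraic over $Z_n$, so its order in $t_n$ is $0$. This gives $m+pm\operatorname{ord}(y')=0$, which is impossible. The claim is proved.

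In case (i), \eqref{eq:block} shows that $A$ is trivial, and we take $n=1$. In case (ii), it shows that $HT_0/T_0$ is a proper subgroup of $\ZZ_{p^\infty}$. In case (iii), it shows that $HT_0/T_0$ has only finitely many nontrivial primary components. In both of these cases $HT_0/T_0$ is finite, so $A$ is finitely generated and lies in $\cD_n$ for all large $n$.

\step{The algebra $\Delta$ has zero divisors.}
Fix an odd $n$ with $A\subseteq\cD_n$, and let $p=p_n$. Let $E$ be the image in $\Delta$ of the commutative algebra generated by $\cF_n$ and $A$. As $T_n/H$ is finite and $K_n$ is finite-dimensional over $Z_n$, the domain $E$ is a finite field extension of $Z_n$.

The subring $Y[X;\sigma]$ of $K_{n+1}$ commutes with $\cD_n$. It therefore lies in $\cD^A$, and we get a homomorphism $(Y\otimes_{Z_n}E)[X;\sigma]\to\Delta$. Take $\eta$ as in Lemma \ref{le:norm} for $\bar c_n\in E^\times$, and let $z\in\Delta$ be the image of $\eta X$. Then
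\[
z^p=\bar c_n\bar t_n=\bar x_n^{\,p}.
\]
Since $x_n$ is central, $\zeta=z\bar x_n^{-1}$ satisfies $\zeta^p=1$. In the induced $T/T_n$-grading of $\Delta$, the element $z$ has trivial degree, so $\zeta$ is homogeneous with degree of order $p$. Hence $1-\zeta$ and $1+\zeta+\cdots+\zeta^{p-1}$ are nonzero, while their product is zero. This contradiction shows that $\cD$ has no simple splitting.
\end{proof}

\section{The loop realization theorem}\label{se:main}

It remains to pass from subgroups of finite rank to the whole group. The argument is modeled on Pontryagin's criterion for freeness.

\begin{lemma}\label{le:groups}
An abelian group $G$ is free-by-squarefree provided that:
\begin{enumerate}
\item its torsion subgroup is squarefree;
\item it has a free subgroup with countable quotient;
\item whenever $T_0\le T\le G$, with $T_0$ finitely generated and $T/T_0$ torsion, all primary components of $T/T_0$ are finite and all but finitely many are squarefree.
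\end{enumerate}
\end{lemma}

\begin{proof}
By (ii), $G=NC$ with $N$ free and $C$ a countable subgroup. Write $N=N'\times N''$, where $N'$ is countable and contains $N\cap C$. Then $G=N'C\times N''$, so we may assume that $G$ is countable.

Let $b_1,b_2,\dots$ be a maximal independent set of elements of infinite order (possibly finite or empty). Let $G_n$ consist of the elements that are torsion modulo $\langle b_1,\dots,b_n\rangle$. We construct free subgroups $N_n\le G_n$ of rank $n$ such that $G_n/N_n$ is squarefree. By (i), we can start with the trivial subgroup $N_0$.

Given $N_n$, put $Q=G_{n+1}/N_n$. This group has rank one and torsion subgroup $G_n/N_n$. Let $b$ be the image of $b_{n+1}$ in $Q$. By (iii), the $p$-component of $Q/\langle b\rangle$ is squarefree for all $p$ outside a finite set $\Pi$, and the sum $Q_1/\langle b\rangle$ of the components for $p\in\Pi$ is finite. So $Q_1=\langle b'\rangle\times B$, with $b'$ of infinite order and $B$ finite. The group $B$ is squarefree, and it embeds in $Q_1/\langle b\rangle$, so its order involves only primes in $\Pi$. The group $Q/Q_1$ is squarefree and involves only primes outside $\Pi$. Hence $Q/\langle b'\rangle$ is squarefree. Let $N_{n+1}$ be the inverse image of $\langle b'\rangle$ in $G_{n+1}$.

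We have $N_{n+1}/N_n\simeq\ZZ$ and $N_{n+1}\cap G_n=N_n$. Therefore $\bigcup_nN_n$ is free, and the quotient of $G$ by it is the ascending union of the squarefree groups $G_n/N_n$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\FF$ be any field and $G$ an abelian group. The following conditions are equivalent:
\begin{enumerate}
\item for every $G$-graded $\FF$-algebra $\cR$ and every $G$-graded simple $\cR$-module $\cW$, there are a subgroup $H\le G$ and a simple $\cR$-module $\cV$ with a compatible $G/H$-grading such that $\cW\simeq L_\pi(\cV)$;
\item $G$ is free-by-squarefree.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (i) is property (L), so (ii) implies (i) by Theorem \ref{th:sufficient}. Conversely, assume that $G$, and hence each of its subgroups, has property (L). We verify the hypotheses of Lemma \ref{le:groups}.

By Theorems \ref{th:first} and \ref{th:second}(i), $G$ contains neither $\ZZ_p\times\ZZ_p$ nor $\ZZ_{p^2}$, so its torsion subgroup is squarefree. The second hypothesis follows from Theorem \ref{th:first}.

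Let $T_0\le T$ be as in the third hypothesis. By Theorem \ref{th:first}, there is a free subgroup $T_0'\le T$ such that $T/T_0'$ embeds in $\QQ/\ZZ$. It is finitely generated because $T$ has finite rank. By Theorem \ref{th:second}(ii),(iii), applied to subgroups of $T$, the group $T/T_0'$ contains no $\ZZ_{p^\infty}$, and it contains $\ZZ_{p^2}$ for only finitely many $p$. So $T/T_0'$ has the required property. Then so does $T/T_0$, since $T_0\cap T_0'$ has finite index in both $T_0$ and $T_0'$.
\end{proof}

\begin{corollary}\label{co:fg}
Let $G$ be a finitely generated abelian group with torsion subgroup of order $m$, and let $\FF$ be any field.
\begin{enumerate}
\item If $m$ is squarefree, every $G$-graded simple module is a loop module of a simple module.
\item Otherwise, there is a counterexample of dimension at most $\max(|\FF|,\aleph_0)$, which is also a finite-dimensional counterexample over an extension field of $\FF$.
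\end{enumerate}
In particular, over an algebraically closed field, the hypothesis $\dim\cW<|\FF|$ cannot be weakened to $\dim\cW\le|\FF|$.
\end{corollary}

\begin{proof}
Only (ii) needs proof, and we may assume that $G$ has order $p^2$. If $G$ is cyclic, take the algebra $\cD=\cD_2$ in the proof of Theorem \ref{th:second}, which is finite-dimensional over $Z_2$. If not, take $P=\ZZ^2$ and $k=\FF(t)$ in Section \ref{se:marked}. A marked algebra has only the trivial splitting in this case, so a single application of Proposition \ref{pr:generic} suffices. The resulting algebra is finite-dimensional over the central subfield $(K')^G$. Both algebras have cardinality $\max(|\FF|,\aleph_0)$, and the simplicity of a splitting does not depend on the ground field.
\end{proof}

\begin{example}
Free abelian groups of any rank satisfy the conditions of Theorem \ref{th:main}. So does the non-free subgroup $G_1$ of $\QQ$ generated by the elements $1/p$, $p$ prime. The groups $\QQ$, $\ZZ[1/p]$ and $G_1\times G_1$ do not, since they violate hypothesis (iii) of Lemma \ref{le:groups}, which was shown above to be necessary. Neither does $\prod_{n\ge1}\ZZ$. Otherwise it would be the product of a free group and a countable group, whereas its countable subgroups are free and it is not free itself.
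\end{example}

\begin{remark}
Theorem \ref{th:main} and Corollary \ref{co:fg} hold for modules over Lie algebras, the setting of \cite{MZ}. In one direction, pass to the universal enveloping algebra. In the other, regard a graded division algebra $\cD$ as a Lie algebra acting on itself by left multiplication. This module is graded simple with centralizer $\cD$.
\end{remark}

\begin{remark}
The definition of $L_\pi(\cV)$ makes sense for an arbitrary group $G$ and a normal subgroup $H$. In this generality, condition (i) of Theorem \ref{th:main} forces $G$ to be abelian. Indeed, the support of $L_\pi(\cV)$ is a union of cosets of $H$. So, if (i) holds, every graded division algebra with abelian support $T\le G$ has a simple splitting over a subgroup of $T$ that is normal in $G$. For $T$ cyclic, a splitting of the group algebra $\overline{\FF}T$ over $H$ is simple only if $H=T$. Hence all subgroups of $G$ are normal. Also, $G$ has no element of order $4$, by Theorem \ref{th:second}(i). By the theorem of Dedekind and Baer, a nonabelian group whose subgroups are all normal contains the quaternion group of order $8$, so $G$ is abelian.
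\end{remark}

\begin{thebibliography}{ABFP08}

\bibitem[ABFP08]{ABFP} B.~Allison, S.~Berman, J.~Faulkner, and A.~Pianzola, \emph{Realization of graded-simple algebras as loop algebras}, Forum Math. \textbf{20} (2008), 395--432.

\bibitem[BL07]{BL} Y.~Billig and M.~Lau, \emph{Thin coverings of modules}, J.~Algebra \textbf{316} (2007), 147--173.

\bibitem[Bla91]{Bla} A.~Blanchet, \emph{Function fields of generalized Brauer--Severi varieties}, Comm. Algebra \textbf{19} (1991), 97--118.

\bibitem[Dad86]{Dade} E.~C.~Dade, \emph{Clifford theory for group-graded rings}, J.~Reine Angew. Math. \textbf{369} (1986), 40--86.

\bibitem[Eld19]{Eld} A.~Elduque, \emph{Graded-simple algebras and cocycle twisted loop algebras}, Proc. Amer. Math. Soc. \textbf{147} (2019), 2821--2833; arXiv:1807.01041.

\bibitem[EK13]{EK13} A.~Elduque and M.~Kochetov, \emph{Gradings on simple Lie algebras}, Math. Surveys Monogr. \textbf{189}, Amer. Math. Soc., Providence, RI, 2013.

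\bibitem[EK17]{EK17} A.~Elduque and M.~Kochetov, \emph{Graded simple modules and loop modules}, Contemp. Math. \textbf{688} (2017), 53--85; arXiv:1601.03008.

\bibitem[MZ18]{MZ} V.~Mazorchuk and K.~Zhao, \emph{Graded simple Lie algebras and graded simple representations}, Manuscripta Math. \textbf{156} (2018), 215--240; arXiv:1504.05114.

\end{thebibliography}

\end{document}
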